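\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Optimal Uncoded Gaussian Source Channel Communications\\ Beyond the Matching Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tian, Chen, Diggavi and Shamai gave matching conditions that guarantee the optimality of uncoded schemes on Gaussian broadcast and multiple-access channels. We prove optimality under strictly weaker conditions in both problems. For broadcasting $M$ correlated sources, we also determine exactly the channels on which their condition is necessary: these are the channels on which at least $M-1$ receivers have the same noise power. In general their matrix inequality is necessary up to a factor $4M$, and the linear growth in $M$ cannot be avoided. We further characterize the uncoded schemes that are optimal on some broadcast channel. On the multiple-access channel, optimality persists in a full neighborhood of every matched system whose observations do not split into independent groups. For the scalar CEO problem with arbitrary powers and observation qualities, uncoded transmission is exactly optimal above an explicit noise level. For a bivariate source, it remains optimal beyond the threshold of Lapidoth and Tinguely.
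\end{abstract}

\section{Introduction}

An uncoded scheme sends a scaled source sample in each channel use. It attains the least possible distortion for a Gaussian source on a Gaussian channel \cite{Goblick}, and more generally whenever the source, the channel and the cost functions are suitably matched \cite{GRV}. Such schemes can be optimal in multiuser systems as well. The known examples include the broadcast of a bivariate Gaussian source \cite{BLT,TDS}, its transmission on a multiple-access channel \cite{LT}, and Gaussian sensor networks \cite{Gastpar,BAL}.

Tian, Chen, Diggavi and Shamai \cite{TCDS} found general sufficient conditions for the Gaussian broadcast and multiple-access problems. We call a system \emph{matched} if it satisfies their conditions, which to our knowledge are the most general ones available. They noted that the matched channels might be only a part of the channels on which a given scheme is optimal. This leaves two questions:
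\begin{itemize}
\item Can an uncoded scheme be optimal without being matched?
\item If so, when is matching necessary, and how far from necessary can it be?
\end{itemize}

We answer the first question affirmatively for both problems, and we answer the second for the broadcast problem. The main consequences are as follows.
\begin{itemize}
\item On a given broadcast channel, matching is necessary for all sources if and only if at least $M-1$ of the $M$ noise powers coincide. Necessity for $M=2$ follows from \cite{BLT,TDS}. Over all channels, the largest factor by which an optimal scheme can violate the matching inequality lies between $\lfloor M/2\rfloor$ and $4M$. Nevertheless, a scheme that is optimal on some channel is always matched on some channel. This settles a point raised after Corollary 2 of \cite{TCDS}.
\item On the multiple-access channel, both the row space condition and the noise threshold of \cite{TCDS} can be relaxed. The proportionality requirement in the scalar CEO problem is replaced by an inequality that every network satisfies at low signal-to-noise ratio (SNR). For a symmetric bivariate source with correlation $\rho$, the SNR threshold $\rho/(1-\rho^2)$ of \cite{LT} is raised for every $0<\rho<1$.
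\end{itemize}
We do not obtain the exact set of optimal uncoded schemes on every broadcast channel, nor the exact multiple-access thresholds.

The outer bounds use auxiliary noisy versions of the source. This device is due to Ozarow \cite{Ozarow} and was developed for source broadcasting in \cite{RFZ,TDSapprox,SCT,KC,TCDS}. The proof in \cite{TCDS} passes once through the receivers, from the weakest to the strongest. We average over many such passes, and we use Costa's concavity of entropy power \cite{Costa} to let a pass return to a weaker receiver. For the multiple-access channel, cut-set bounds conditioned on auxiliary variables appear in \cite{YLC}. We take weighted sums of such bounds and evaluate them by Hermite expansion, which refines the use of maximal correlation \cite{Witsenhausen} in \cite{Gastpar,LT,TCDS}. The necessary conditions come from hybrid coding \cite{TDS,MLK}.

The block length is $n$, and logarithms are natural. We write $A^t$ for the transpose, $A^{\circ k}$ for the entrywise $k$-th power, and $\succeq$ for the positive semidefinite order. A scheme is \emph{optimal} if its distortion vector is Pareto-optimal in the closure of the set attained by codes of all block lengths.

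\section{Correlated Gaussian Sources on a Gaussian Broadcast Channel}

An encoder observes a memoryless zero-mean Gaussian source $(S_1,\ldots,S_M)$, $M\geq2$, with nonsingular covariance matrix. It uses the channel once per source sample, under an average power constraint $P$. Receiver $m$ observes $Y_m=X+Z_m$, where $Z_m$ is Gaussian with variance $\sigma^2_{Z_m}$, and reconstructs $S_m$ with mean squared error $D_m$. The uncoded scheme sends $X_0=\sum_m\alpha_mS_m$, where all $\alpha_m\neq0$ and $\Ex X_0^2=P$. Its distortions are denoted by $D^*_m$.

Rescaling the source components and the channel does not affect optimality, so we take $P=1$ and all $\alpha_m=1$. The normalized noise powers $N_m=\sigma^2_{Z_m}/P$ satisfy $N_1\geq\cdots\geq N_M>0$. Define
\begin{align}
B_m=\frac{N_m}{1+N_m},\qquad g_m=1-B_m .
\end{align}
Write $S_m=s_m^tG$, where $G$ is a standard Gaussian vector of dimension at least $M$ whose first coordinate is $X_0=e_0^tG$. Then $s_m=(p_m,r_m)$ with scalars $p_m$ and vectors $r_m$ such that $\sum_mp_m=1$ and $\sum_mr_m=0$. In the notation of \cite{TCDS}, $p_m=\alpha_m\beta_m$, and the matching condition $\Sigma^{(0)}\succeq0$ of \cite[Theorem 1]{TCDS} reads
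\begin{align}
\cR(x)\triangleq\Big\|\sum_mx_mr_m\Big\|^2\leq\cQ(x)\triangleq\sum_{j<m}p_jp_mB_m(x_j-x_m)^2\quad\text{for all }x\in\mathbb R^M.
\label{eqn:match}
\end{align}
The matrices of $\cR$ and $\cQ$ are called $\Sigma_{S_{[1:M]}|X}$ and $\Sigma_{V_{[1:M]}}$ there. Condition (\ref{eqn:match}) forces all $p_m>0$ \cite[Corollary 2]{TCDS}.

Our condition allows each $s_m$ to be divided into random pieces, which are listed in a random order. A \emph{schedule} is a sequence $(m_i,\pi_i,\rho_i)$, $i=1,\ldots,J$, of receiver indices $m_i$, numbers $\pi_i\geq0$ and vectors $\rho_i$. It is adapted to a filtration $\cF_1\subseteq\cdots\subseteq\cF_J$ on a finite probability space, and it has the following properties.
\begin{enumerate}
\item[(S1)] $\Ex\sum_{i:m_i=m}(\pi_i,\rho_i)=(p_m,r_m)$ for every $m$.
\item[(S2)] $\Ex[N_{m_{i+1}}|\cF_i]\leq N_{m_i}$ for $i<J$, and $\sum_i\pi_iB_{m_i}$ is positive and $\cF_1$-measurable.
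\item[(S3)] In every realization, $\|\sum_ix_i\rho_i\|^2\leq\sum_{i<j}\pi_i\pi_jB_{m_j}(x_i-x_j)^2$ for all $x\in\mathbb R^J$.
\end{enumerate}

\begin{theorem}
\label{theorem:BC}
If all $p_m>0$ and a schedule exists, then every achievable distortion vector satisfies
\begin{align}
\sum_{m=1}^M\frac{D_m-D^*_m}{g_mp_m}\geq0.
\label{eqn:support}
\end{align}
In particular, the uncoded scheme is optimal.
\end{theorem}

The deterministic choice $(m_i,\pi_i,\rho_i)=(i,p_i,r_i)$ recovers (\ref{eqn:match}). For any fixed choice of the process $(m_i,\pi_i)$, finding the $\rho_i$ is a semidefinite feasibility problem. The next theorem compares matching with optimality.

\begin{theorem}
\label{theorem:necessity}
The following statements hold.
\begin{enumerate}
\item Fix a channel. Condition (\ref{eqn:match}) is equivalent to optimality, for all sources and uncoded schemes as above, if and only if $N_2=N_M$ or $N_1=N_{M-1}$.
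\item On every channel, optimality implies $\cR\leq4M\cQ$. This becomes false if $4M$ is replaced by any number smaller than $\lfloor M/2\rfloor$.
\item An uncoded scheme is optimal on some channel if and only if all $p_m>0$ and the largest eigenvalue $\lambda$ of $\sum_mr_mr_m^t/p_m$ is less than $1$. On a given channel, optimality requires $\lambda\leq B_2$.
\end{enumerate}
\end{theorem}

Theorem \ref{theorem:BC} is proved in Sections \ref{sec:outer} and \ref{sec:forward}. The necessity statements in Theorem \ref{theorem:necessity} are proved in Section \ref{sec:necessary}, and the counterexamples are constructed in Section \ref{sec:unmatched}.

\subsection{The Inequalities in the Outer Bound}
\label{sec:outer}

We state these inequalities in a form that also serves the multiple-access problem. Let $G^n$ be i.i.d.\ $\mathcal N(0,\Psi)$ with $\Psi\succ0$, and let $a^tG$ be the uncoded signal. Let $X^n$ be any square-integrable function of $G^n$, and let $Y_N^n$ be $X^n$ plus white Gaussian noise of variance $N>0$.

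For $0\preceq C\preceq\Psi$, decompose each sample of $G$ into independent Gaussian vectors $U_C$ and $G-U_C$, with covariance matrices $\Psi-C$ and $C$. With $c=a^tCa$, define
\begin{align}
f_N(C)=\frac2nI(X^n;Y_N^n|U_C^n)-\log\Big(1+\frac cN\Big),\qquad K_N(C)=C-\frac{Caa^tC}{N+c}.
\end{align}
For the uncoded scheme $f_N$ vanishes, and $K_*=K_N(\Psi)$ is the error covariance of $G$ given the channel output. For the given code, let $\Theta_N$ be the error covariance of $\Ex[G^n|Y_N^n]$, averaged over time. Put
\begin{align}
H_N=K_*^{-1}(K_*-\Theta_N)K_*^{-1}.
\end{align}

\begin{lemma}
\label{lemma:basic}
Every code satisfies the following inequalities.
\begin{enumerate}
\item[(a)] If $0\preceq C'\preceq C\preceq\Psi$, then $f_N(C)-f_N(C')\geq\tr[(K_N(C)-K_N(C'))H_N]$.
\item[(b)] If $E\succeq0$ and $Ea=0$, then $\tr(EH_N)\geq0$.
\item[(c)] $(N+c)f_N(C)\leq\frac1n\Ex\|X^n-\Ex[X^n|U_C^n]\|^2-c$.
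\item[(d)] If $N'$ takes finitely many positive values and $\Ex N'\leq N$, then
$(N+c)f_N(C)\geq\Ex[(N'+c)f_{N'}(C)]$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:basic}. In part (d), $N'$ may exceed $N$ with positive probability. This is what allows a schedule to return to a weaker receiver.

\subsection{The Forward Condition}
\label{sec:forward}

We prove Theorem \ref{theorem:BC} by applying Lemma \ref{lemma:basic} with $\Psi=I$ and $a=e_0$. Property (S3) implies that $\sum_i\rho_i=0$, and that $\rho_i=0$ whenever $\pi_i=0$. Put $q_i=\pi_iB_{m_i}$, and for $0\leq i\leq J$ define
\begin{align}
v_i=\sum_{j>i}(q_j,\rho_j),\qquad\nu_i=\sum_{j\leq i}\pi_j+\sum_{j>i}q_j,\qquad c_i=\frac{e_0^tv_i}{\nu_i}.
\label{eqn:nu}
\end{align}
By (S2), these are $\cF_i$-measurable for $i\geq1$. We have $c_0=1$ and $c_J=0$, and $c_i<c_{i-1}$ when $\pi_i>0$. Starting from $C_0=I$, let
\begin{align}
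C_i=C_{i-1}-\frac{z_iz_i^t}{c_{i-1}-c_i},\qquad z_i=\frac{v_{i-1}}{\nu_{i-1}}-\frac{v_i}{\nu_i},
\end{align}
with $C_i=C_{i-1}$ when $\pi_i=0$. By induction, $\nu_iC_ie_0=v_i$. Appendix \ref{app:psd} shows that (S3) implies
\begin{align}
C_J\succeq0,\label{eqn:psd}
\end{align}
so that $0\preceq C_i\preceq I$ for all $i$.

Since $N_{m_i}(\pi_i-q_i)=q_i$, we may define
\begin{align}
\mu_i=\nu_{i-1}(N_{m_i}+c_{i-1})=\nu_i(N_{m_i}+c_i).
\end{align}
Abbreviate $f_{N_m},K_{N_m},H_{N_m}$ to $f_m,K_m,H_m$, and put
\begin{align}
\Phi_i=\mu_if_{m_i}(C_{i-1}),\qquad\Gamma_i=\mu_i\big[K_{m_i}(C_{i-1})-K_{m_i}(C_i)\big].
\end{align}
The matrix $\Gamma_i$ is positive semidefinite because $K_N$ is monotone in $C$. For $i<J$, Lemma \ref{lemma:basic}(a), (d) and (S2) give
\begin{align}
\Phi_i-\tr(\Gamma_iH_{m_i})\geq\mu_if_{m_i}(C_i)\geq\Ex[\Phi_{i+1}|\cF_i].
\end{align}
For $i=J$ the first inequality still holds, and $f_{m_J}(C_J)\geq0$ because $c_J=0$. Lemma \ref{lemma:basic}(c) and the power constraint give $\Phi_1\leq0$. Taking expectations and summing, we obtain
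\begin{align}
\sum_m\tr(A_mH_m)\leq0,\qquad A_m\triangleq\Ex\sum_{i:m_i=m}\Gamma_i\succeq0.
\label{eqn:sum}
\end{align}

Now $\Gamma_ie_0=N_{m_i}(v_{i-1}-v_i)=N_{m_i}(q_i,\rho_i)$. By (S1),
\[
A_me_0=N_m(p_mB_m,r_m)=N_mK_m(I)s_m.
\]
The matrix $A_m-A_me_0e_0^tA_m/(e_0^tA_me_0)$ is positive semidefinite and annihilates $e_0$. Lemma \ref{lemma:basic}(b) therefore yields
\begin{align}
\tr(A_mH_m)\geq\frac{N_m}{p_mB_m}\,s_m^t\big(K_m(I)-\Theta_{N_m}\big)s_m\geq\frac{D^*_m-D_m}{g_mp_m}.
\end{align}
Together with (\ref{eqn:sum}), this proves Theorem \ref{theorem:BC}.\qed

\subsection{Hybrid Coding and Necessary Conditions for Optimality}
\label{sec:necessary}

In this subsection we take $G$ of dimension $M$, so that the encoder knows it. The following proposition is proved in Appendix \ref{app:hybrid}, by adding a low-rate digital layer that receivers $k,\ldots,M$ decode.

\begin{prop}
\label{prop:hybrid}
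Suppose that the uncoded scheme is optimal. Then all $p_m>0$. Moreover, let $1\leq k\leq M$, $c\in\mathbb R$ and $u,v,b\in\mathbb R^M$ satisfy $e_0^tv=0$ and $\|u\|^2+\|v\|^2\leq g_kc^2$. Then
\begin{align}
\sum_{m\geq k}\left[\frac{(s_m^tu-g_mp_mc)^2}{g_mp_m}+\frac{(s_m^t(b+v))^2}{p_m}\right]\leq(c-e_0^tu)^2+\|b\|^2.
\label{eqn:hybrid}
\end{align}
\end{prop}

Assume that the scheme is optimal. Fix a unit vector $z\in\mathbb R^{M-1}$ and put $y_m=r_m^tz$. Then $\sum_my_m=0$, and $\cR(x)$ is the maximum of $(\sum_mx_my_m)^2$ over $z$. Define
\begin{align}
\theta_k=\sum_jp_j\min(B_j,B_k),\qquad\sigma_k=B_k^2-\sum_{m>k}\frac{p_m(g_m-g_k)^2}{g_m}.
\end{align}
Since $(g_m-g_k)^2/g_m\geq B_k^2-2B_kB_m$, we have $\sigma_k\leq B_k\min(B_k,2\theta_k)$. We make three substitutions in (\ref{eqn:hybrid}).

First take $b=v=0$, $c=1$ and $u=(g_k,\pm\sqrt{g_kB_k}\,z)$. Averaging over the sign gives
$g_kB_k\sum_{m\geq k}y_m^2/(g_mp_m)\leq\sigma_k$, and hence
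\begin{align}
y_k^2/p_k\leq2\theta_k.\label{eqn:nec1}
\end{align}

Next let $k\geq2$ and $\mu=\min(B_k,2\theta_k)/g_k$. For real $t$, take
\[
b=\Big(t,\frac{\mu z}{1+\mu}\Big),\qquad v=\Big(0,\frac z{1+\mu}\Big),\qquad c^2=\frac{\|v\|^2}{g_kB_k},\qquad u=g_kce_0.
\]
This gives
\[
\sum_{m\geq k}\frac{(p_mt+y_m)^2}{p_m}\leq\|b\|^2+\sigma_kc^2\leq t^2+\frac\mu{1+\mu}.
\]
Subtracting $t^2$ and maximizing over $t$, we find
\begin{align}
\sum_{m\geq k}\frac{y_m^2}{p_m}+\frac{(\sum_{m<k}y_m)^2}{\sum_{m<k}p_m}\leq\frac\mu{1+\mu}\leq\min\Big(B_k,\frac{2\theta_k}{g_k}\Big).
\label{eqn:nec2}
\end{align}

Finally take $k=1$, $b=v=0$, $u=(t,z)$ and $c^2=(t^2+1)/g_1$. The terms linear in $c$ cancel, which leaves
\begin{align}
\sum_m\frac{(p_mt+y_m)^2}{g_mp_m}\leq t^2+\frac{\theta_1(t^2+1)}{g_1}.
\label{eqn:nec3}
\end{align}

\begin{proof}[Proof of part 3 of Theorem \ref{theorem:necessity}]
For $k=2$, (\ref{eqn:nec2}) gives $\sum_my_m^2/p_m\leq B_2$, that is, $\lambda\leq B_2<1$. Conversely, suppose that all $p_m>0$. The Cauchy--Schwarz inequality gives
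\[
\cR(x)\leq\lambda\min_t\sum_mp_m(x_m-t)^2=\lambda\sum_{j<m}p_jp_m(x_j-x_m)^2.
\]
Thus (\ref{eqn:match}) holds whenever $B_M\geq\lambda$, as was observed in \cite{TCDS}.
\end{proof}

\begin{proof}[Proof of the ``if'' direction in part 1]
If $N_2=N_M$, optimality gives $\lambda\leq B_2=B_M$, and (\ref{eqn:match}) follows as above.

Suppose that $N_1=N_{M-1}$, and put $\delta=B_1-B_M$, so that $B_1-\theta_1=p_M\delta$. Multiplying (\ref{eqn:nec3}) by $g_1$ gives
\[
\sum_m\frac{y_m^2}{p_m}+\frac\delta{p_M}\left[(p_Mt)^2-\frac{(p_Mt+y_M)^2}{g_M}\right]\leq\theta_1.
\]
At $p_Mt=-y_M/B_M$ the bracket equals $y_M^2/B_M$. It follows that $\sum_my_m^2/(p_mB_m)\leq\theta_1/B_1$. Since $\sum_mp_mB_m=\theta_1$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum_mx_my_m\Big)^2\leq\frac{\theta_1}{B_1}\min_t\sum_mp_mB_m(x_m-t)^2=\frac1{B_1}\sum_{j<m}p_jB_jp_mB_m(x_j-x_m)^2=\cQ(x).\qedhere
\]
\end{proof}

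\begin{proof}[Proof of the upper bound in part 2]
Equip $\mathbb R^M$ with the inner product $\sum_mp_mx_mx'_m$. For $k\geq2$, let $\phi_k$ be a unit vector that is supported on $\{1,\ldots,k\}$, constant on $\{1,\ldots,k-1\}$, and orthogonal to the constants. Together with the all-one vector, the $\phi_k$ form an orthonormal basis. Let $\hat x_k$ and $\hat y_k$ be the coefficients of $x$ and of $(y_m/p_m)_m$ in this basis. With $B_{M+1}=0$,
\[
\cQ(x)=\sum_k(B_k-B_{k+1})\Big(\sum_{j\leq k}p_j\Big)\sum_{j=2}^k\hat x_j^2=\sum_{k\geq2}\theta_k\hat x_k^2,\qquad\sum_mx_my_m=\sum_{k\geq2}\hat x_k\hat y_k.
\]
It therefore suffices to show that $\sum_{k\geq2}\hat y_k^2/\theta_k\leq4M$.

Let $k_0$ be the number of receivers with $B_k>1/2$. The left side of (\ref{eqn:nec2}) equals $\sum_{j\geq k}\hat y_j^2$, so $\hat y_k^2/\theta_k\leq4$ for $k>k_0$. For $k\leq k_0$ we have $\theta_1/2\leq\theta_k\leq\theta_1$. Bessel's inequality and (\ref{eqn:nec1}) then give
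\[
\sum_{k=2}^{k_0}\frac{\hat y_k^2}{\theta_k}\leq\frac2{\theta_1}\sum_{k\leq k_0}\frac{y_k^2}{p_k}\leq4k_0.\qedhere
\]
\end{proof}

\subsection{Existence of Optimal Schemes That Are Not Matched}
\label{sec:unmatched}

To finish the proof of Theorem \ref{theorem:necessity}, we construct sources that have a schedule and violate (\ref{eqn:match}).

We may use scalar $r_m$ and allow some $p_m$ to vanish. To see this, take $p^\circ_m=1/M$ and choose vectors $r^\circ_m$, in new coordinates, for which (\ref{eqn:match}) is an equality for all $x$. Use their deterministic schedule with probability $\epsilon$ and the given schedule otherwise. The choice is included in $\cF_1$, and the shorter schedule is padded with zero pieces at its last receiver. The result is a schedule for $(1-\epsilon)s_m+\epsilon s^\circ_m$. These vectors are linearly independent and have positive first coordinates, so Theorem \ref{theorem:BC} applies to them. Any strict inequality $\cR(x)>\tau\cQ(x)$ persists for small $\epsilon$.

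\emph{Three distinct noise powers.} Suppose that $N_1>N_j>N_M$, and put $t=(N_j-N_M)/(N_1-N_M)$. The first step of the schedule is $(j,\frac12,\sqrt{q/2})$. The second is $(m,q/B_m,-\sqrt{q/2})$, where $m=1$ with probability $t$ and $m=M$ otherwise. Properties (S2) and (S3) hold with equality. Define the source by (S1), and choose $q>0$ so that $\sum_mp_m=1$. If $x$ is the indicator of $j$, then
\[
\cR(x)=\tfrac12q=\tfrac12(p_1B_1+p_MB_M)>\tfrac12(p_1B_j+p_MB_M)=\cQ(x).
\]

\emph{Pairs with equal noise powers.} Suppose that there are $h$ disjoint pairs of receivers, and that both members of pair $j$ have $B_m=b_j$, where $b_1>\cdots>b_h$. Select pair $j$ with probability $\kappa/\sqrt{b_j}$, where $\kappa$ is the normalizing constant. Assign the pieces $(\frac12,\pm\frac12\sqrt{b_j})$ to its two members, and again define the source by (S1). Let $x=\pm1$ on each pair, with the same signs. Then
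\begin{align}
\cR(x)=h^2\kappa^2,\qquad\cQ(x)=\kappa^2\Big(h+2\sum_{i<j}\sqrt{b_j/b_i}\Big).
\label{eqn:pairs}
\end{align}

Now let $N_2>N_M$ and $N_1>N_{M-1}$. Either there are three distinct noise powers, or there are two and each occurs at least twice. In the second case, (\ref{eqn:pairs}) with $h=2$ gives $\cR(x)>\cQ(x)$. This completes part 1. For part 2, take $h=\lfloor M/2\rfloor$ and let every ratio $b_{j+1}/b_j$ tend to zero. Then $\cR(x)/\cQ(x)\to h$.\qed

\subsection{An Example: An Exact Threshold with Three Noise Powers}

Let $(N_1,N_2,N_3)=(3,1,\frac13)$ and $(p_1,p_2,p_3)=(3,8,9)/20$. For $\tau>0$, choose $\rho_1,\rho_2,\rho_3\in\mathbb R^2$ with Gram matrix
\[
\frac\tau{200}\begin{pmatrix}7&-4&-3\\-4&16&-12\\-3&-12&15\end{pmatrix},
\]
and put $r_1=\rho_1+\frac14\rho_3$, $r_2=\rho_2$ and $r_3=\frac34\rho_3$. At $x=(0,1,0)$, condition (\ref{eqn:match}) requires $\tau\leq15/16$. We show that \emph{the uncoded scheme is optimal if and only if $\tau\leq1$.}

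For $\tau\leq1$, use the steps $(1,\frac1{10},\rho_1)$ and $(2,\frac25,\rho_2)$. Follow them by $(1,\frac15,\rho_3)$ with probability $\frac14$, and by $(3,\frac35,\rho_3)$ otherwise. In both cases $\pi_3B_{m_3}=3/20$, and the three weights in (S3) are $4/200$, $3/200$ and $12/200$. Also $\Ex N_{m_3}=N_2$, so this is a schedule.

For $\tau>1$, apply Proposition \ref{prop:hybrid} with $k=2$, $c=1$, $b=v=0$ and $u=(t,w)$. Choose $w$ so that $\rho_1^tw=(1-2t)/20$ and $\rho_3^tw=(1-4t)/20$. With $\varphi(t)=103t^2-38t-17$,
\[
\|u\|^2=t^2+\frac{55t^2-38t+7}{48\tau}<\frac12+\frac{\varphi(t)}{48}.
\]
The left side of (\ref{eqn:hybrid}) minus the right side equals
\[
\frac{(7t-3)^2}{20}-\frac{11(1-t)^2}{15}=\frac{\varphi(t)}{60}.
\]
For $t$ slightly above the larger root of $\varphi$, we have $\|u\|^2<g_2$ and (\ref{eqn:hybrid}) fails.

\section{Vector Gaussian CEO on a Gaussian Multiple-Access Channel}

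Here $L$ sensors observe the components of a memoryless vector $T=(T_1,\ldots,T_L)^t$, which is jointly Gaussian with $(S_1,\ldots,S_M)$. Sensor $\ell$ maps $T_\ell^n$ to $X_\ell^n$. The receiver observes $Y=\sum_\ell X_\ell+Z$, where $Z\sim\mathcal N(0,N)$, and reconstructs every $S_m$ under mean squared error.

We absorb the channel gain $\delta_\ell$ into the input, so that $X_\ell$ has power at most $a_\ell^2$, where $a_\ell=\delta_\ell\sqrt{P_\ell}>0$. After scaling the observations and absorbing the signs used by the uncoded scheme, the covariance matrix $\Psi\succ0$ of $T$ has unit diagonal. The uncoded scheme is then $X_\ell=a_\ell T_\ell$. Write $\Ex[S_m|T]=w_m^tT$, and define
\begin{align}
P=a^t\Psi a,\qquad K_*=\Psi-\frac{\Psi aa^t\Psi}{N+P},\qquad F(C)=(N+a^tCa)C-Caa^tC.
\end{align}

\begin{theorem}
\label{theorem:MAC}
Suppose that there are weights $\omega_m>0$, a diagonal matrix $\Lambda$, and finitely many pairs $(\nu_j,C_j)$ with $\nu_j\geq0$ and $0\preceq C_j\preceq\Psi$, such that the following conditions hold.
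\begin{enumerate}
\item $\sum_j\nu_jC_ja=\Lambda a$, and $\sum_j\nu_j[\Psi^{\circ k}-(\Psi-C_j)^{\circ k}]\preceq\Lambda$ for every integer $k\geq1$.
\item With $W=\sum_m\omega_mw_mw_m^t$, the matrix $E=\sum_j\nu_jF(C_j)-K_*WK_*$ satisfies $E\succeq0$ and $Ea=0$.
\end{enumerate}
Then the uncoded scheme minimizes $\sum_m\omega_mD_m$, and is thus optimal.
\end{theorem}

The conditions of \cite[Theorem 2]{TCDS} correspond to the single pair $(1,\Psi)$, as we verify in Section \ref{sec:neighborhood}.

\subsection{The Outer Bound}

Let $X^n=\sum_\ell X_\ell^n$. Expand each coordinate of $X_\ell^n$ in the orthonormal Hermite polynomials of $T_\ell^n$. We use Mehler's identity. It states that for i.i.d.\ pairs of standard Gaussians with correlation $\psi$, Hermite polynomials of the two sequences with different multi-indices are orthogonal, and those with the same multi-index of total degree $k$ have correlation $\psi^k$.

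Two conditionally independent copies of $T$ given $U_C$ have cross-covariance $\Psi-C$. Consider one coordinate of $X^n$ and one multi-index of degree $k\geq1$, and let $x\in\mathbb R^L$ list the coefficients of the $L$ sensors. By Mehler's identity, their contribution to $\Ex\|X^n-\Ex[X^n|U_C^n]\|^2$ is
\begin{align}
x^t[\Psi^{\circ k}-(\Psi-C)^{\circ k}]x.\label{eqn:mehler}
\end{align}
Constant terms contribute nothing. Condition 1 with $k=1$ shows that $\Lambda\succeq0$. Summing the contributions and using the power constraints, we get
\[
\sum_j\frac{\nu_j}n\Ex\|X^n-\Ex[X^n|U_{C_j}^n]\|^2\leq a^t\Lambda a=\sum_j\nu_ja^tC_ja.
\]

Apply Lemma \ref{lemma:basic} with $G=T$. Part (c), part (a) with $C'=0$, and part (b) give, in this order,
\begin{align}
0\geq\sum_j\nu_j(N+a^tC_ja)f_N(C_j)\geq\sum_j\nu_j\tr(F(C_j)H_N)\geq\tr[W(K_*-\Theta_N)].
\end{align}
The sequence $S_m-w_m^tT$ is independent of $(T^n,Y^n)$. Hence $D_m-D_m^*\geq w_m^t(\Theta_N-K_*)w_m$, which proves Theorem \ref{theorem:MAC}.\qed

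\subsection{Optimality in a Neighborhood of a Matched Channel}
\label{sec:neighborhood}

In our notation, the conditions of \cite[Theorem 2]{TCDS} are as follows.
\begin{itemize}
\item The entries $\psi_{ij}$ of $\Psi$ are nonnegative.
\item We can write $a=\sum_m\alpha_mw_m$, with $\alpha_m\beta_m>0$ for $\beta_m=w_m^t\Psi a/P$.
\item Let $W_0=\sum_m\alpha_mw_mw_m^t/(P\beta_m)$. Apart from the eigenvalue $1$ at $\Psi^{1/2}a$, the eigenvalues of $\Psi^{1/2}W_0\Psi^{1/2}$ are at most $N/(N+P)$.
\end{itemize}

Take the pair $(1,\Psi)$, with $W=(N+P)^2W_0/N$ and $\Lambda=\diag((\Psi a)_\ell/a_\ell)$. Condition 2 follows by comparing eigenvalues in the coordinates that whiten $T$. Condition 1 follows from the inequality
\begin{align}
A\preceq\diag\Big(\sum_j|A_{\ell j}|a_j/a_\ell\Big),\label{eqn:rowsum}
\end{align}
which holds for every symmetric $A$. Thus Theorem \ref{theorem:MAC} contains the earlier result.

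\begin{corollary}
\label{coro:interior}
Let $L\geq2$. Suppose that the system is matched and that the graph with edges $\{i,j\}$, $\psi_{ij}\neq0$, is connected. Then the uncoded scheme is optimal for all parameters $(\Psi,a,N,w_1,\ldots,w_M)$ in a neighborhood of the given ones.
\end{corollary}

\begin{proof}
Put $C_\perp=\Psi-\Psi aa^t\Psi/P$ and use the three pairs
\[
(1-\epsilon,\Psi),\qquad(2\epsilon,\tfrac12\Psi+\Delta),\qquad(\epsilon P/N,C_\perp).
\]
At the given parameters, take $\Delta=0$ and keep $W$ and $\Lambda$ as above. The new pairs leave $\sum_j\nu_jC_ja$ unchanged, and they increase $E$ by $\epsilon PC_\perp/2$. Hence $E$ is positive semidefinite with kernel spanned by $a$.

The form $x^t(\Lambda-\Psi)x=\sum_{i<j}\psi_{ij}a_ia_j(x_i/a_i-x_j/a_j)^2$ has the same kernel, by connectedness. For small $\epsilon$, the matrix $\Lambda-\sum_j\nu_jC_j$ is therefore also positive semidefinite with this kernel. For $k\geq2$, the Schur product theorem and (\ref{eqn:rowsum}) bound the sum in condition 1 by
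\begin{align}
(1+\epsilon+\epsilon P/N)\diag\big((\Psi^{\circ2}a)_\ell/a_\ell\big).\label{eqn:uniform}
\end{align}
Every row of $\Psi$ has an entry in $(0,1)$, so (\ref{eqn:uniform}) is strictly below $\Lambda$ for small $\epsilon$.

Fix such an $\epsilon$ and the weights $\omega_m$, and vary the parameters. Since $F(C)a=NCa$, the equation $Ea=0$ reads
\[
2\epsilon N\Delta a=K_*WK_*a-N\Psi a.
\]
It has a symmetric solution $\Delta$ that tends to zero as the parameters approach the given ones. In particular, $0\prec\frac12\Psi+\Delta\prec\Psi$ nearby. Define the diagonal matrix $\Lambda$ by $\Lambda a=\sum_j\nu_jC_ja$. Both $E$ and $\Lambda-\sum_j\nu_jC_j$ annihilate $a$, and by continuity their other $L-1$ eigenvalues stay positive. The bound (\ref{eqn:uniform}), which does not depend on $k$, stays below $\Lambda$. Theorem \ref{theorem:MAC} applies.
\end{proof}

\textbf{Remark:} When $M<L$, the matched systems have measure zero in the parameter space. Corollary \ref{coro:interior} shows that the systems with an optimal uncoded scheme have nonempty interior.

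\subsection{Explicit Conditions in Special Cases}

\subsubsection{The Scalar CEO Problem}

Let $T_\ell=d_\ell S+\sqrt{1-d_\ell^2}\,Z'_\ell$, where $0<d_\ell<1$ and $S,Z'_1,\ldots,Z'_L$ are independent standard Gaussians. Define
\begin{align}
\gamma_\ell=\frac{d_\ell^2}{1-d_\ell^2},\qquad u_\ell=\frac{a_\ell d_\ell}{\gamma_\ell},\qquad u_*=\max_\ell u_\ell,\qquad A=\sum_\ell\gamma_\ell u_\ell.
\end{align}
The proportionality condition of \cite{TCDS} says that all $u_\ell$ are equal. It includes the symmetric network of \cite{Gastpar}.

\begin{corollary}
\label{coro:CEO}
For arbitrary $a_\ell$ and $d_\ell$, the uncoded scheme is optimal if
\begin{align}
N\geq\sum_\ell\gamma_\ell(u_*-u_\ell)(A+u_\ell).\label{eqn:CEO}
\end{align}
It is not optimal if $N<\sum_\ell\gamma_\ell(u_*-u_\ell)u_\ell$.
\end{corollary}

Both thresholds vanish exactly in the proportional case. Proportionality is thus necessary and sufficient for optimality at all noise powers, while every network has an optimal uncoded scheme at large noise powers. We need the following lemma, which is proved in Appendix \ref{app:CEO}.

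\begin{lemma}
\label{lemma:CEO}
In the scalar CEO problem, each column of $\Psi$ equals $\sum_j\nu_jC_ja$ for some family of pairs that satisfies condition 1 of Theorem \ref{theorem:MAC}.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{coro:CEO}]
Write $\Ex[S|T]=w^tT$. Then $K_*w=\Psi b$, where $b=w-Aa/(N+P)$ has entries
\[
b_\ell=\frac{\gamma_\ell}{d_\ell}\left[\frac1{1+\sum_j\gamma_j}-\frac{Au_\ell}{N+P}\right].
\]
Since $P=A^2+\sum_\ell\gamma_\ell u_\ell^2$, condition (\ref{eqn:CEO}) says precisely that all $b_\ell\geq0$.

Combine the families of Lemma \ref{lemma:CEO} with the weights $b_\ell$. Condition 1 is preserved, and $\bar F=\sum_j\nu_jF(C_j)\succeq0$ satisfies $\bar Fa=NK_*w$. Moreover, $a^tK_*w=AN/(N+P)>0$. With $\omega=N/(a^tK_*w)$ we get
\[
E=\bar F-\frac{\bar Faa^t\bar F}{a^t\bar Fa},
\]
which satisfies condition 2.

For the second statement, put $V=N+\sum_\ell\gamma_\ell u_\ell^2$. The uncoded distortion is $(1+A^2/V)^{-1}$, and the derivative of $A^2/V$ in $u_\ell$ has the sign of $V-Au_\ell$. The hypothesis says that $V<Au_*$. Reducing the power of a sensor with $u_\ell=u_*$ then lowers the distortion.
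\end{proof}

\subsubsection{A Bivariate Gaussian Source}

Let $L=M=2$ and $T_\ell=S_\ell$, with correlation $0<\rho<1$. Let $a_1=a_2$, and write $\mathrm{SNR}=a_1^2/N$. The uncoded scheme was known to be optimal for $\mathrm{SNR}\leq\rho/(1-\rho^2)$ \cite{LT}.

\begin{corollary}
The uncoded scheme minimizes $D_1+D_2$ whenever
\begin{align}
\mathrm{SNR}\leq\frac\rho{1-\rho^2}+\frac1{4(1-\rho)}\left(\sqrt{1+\frac{4\rho(1-\rho)}{1+\rho}}-1\right).
\label{eqn:LT}
\end{align}
\end{corollary}

\begin{proof}
Use the pairs $(1,\Psi)$ and $(\rho,C_\perp)$, with $\Lambda=(1+\rho)I$. Every entry of $\Psi-C_\perp$ equals $(1+\rho)/2$. The sum in condition 1 has the eigenvalues
\[
(1+\rho)(1-\rho^k)\qquad\text{and}\qquad(1+\rho)\left[1+\rho^k-\rho\Big(\frac{1+\rho}2\Big)^{k-1}\right].
\]
Both are at most $1+\rho$, and $(\Psi+\rho C_\perp)a=\Lambda a$. Put $y=1+2(1+\rho)\mathrm{SNR}$ and $\omega_1=\omega_2=Ny^2/(1+\rho)$. Then $Ea=0$, and the other eigenvalue of $E$ is
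\[
N(1-\rho)\left[y+\rho-\frac{1-\rho}{1+\rho}\,y^2\right].
\]
It is nonnegative exactly when (\ref{eqn:LT}) holds.
\end{proof}

For $\rho=1/2$ the threshold rises from $2/3$ to about $0.812$. As $\rho\to0$, the ratio of the new threshold to the old one tends to $3/2$.

\section{Conclusion}

Averaging over auxiliary random variables certifies uncoded schemes that the matching conditions miss, on both the broadcast and the multiple-access channel. For the broadcast problem, hybrid coding identifies the channels on which matching is necessary and the order of the largest possible gap. It remains open whether every optimal uncoded broadcast scheme has a schedule. The exact thresholds in the two multiple-access examples also remain open.

\begin{appendices}

\section{Proof of Lemma \ref{lemma:basic}}
\label{app:basic}

(a) Suppose first that $C'\succ0$. Put $\Omega=C^{-1}-\Psi^{-1}$ and $\Delta=C'^{-1}-C^{-1}$, and let
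\[
U=\Omega^{1/2}G+Z',\qquad V=\Delta^{1/2}G+Z'',
\]
with independent standard Gaussian noises. Conditioning on $U_C$ is equivalent to conditioning on $U$, and conditioning on $U_{C'}$ is equivalent to conditioning on $(U,V)$. The two mutual informations in $f_N(C)$ and $f_N(C')$ therefore differ by $I(V^n;Y_N^n|U^n)$.

Write $K=K_N(C)$, $K'=K_N(C')$ and $H=H_N$. Then $K^{-1}=K_*^{-1}+\Omega$ and $K'^{-1}=K^{-1}+\Delta$. Let $\hat G^n=\Ex[G^n|Y_N^n]$, and estimate each sample of $G$ by $K(K_*^{-1}\hat G+\Omega^{1/2}U)$. The average error covariance of this estimate is
\[
K(K_*^{-1}\Theta_NK_*^{-1}+\Omega)K=K-KHK.
\]
The Gaussian maximum entropy bound and the tangent bound for the concave function $\log\det$ give
\begin{align*}
\frac2nI(V^n;Y_N^n|U^n)&\geq\log\det(I+\Delta C)-\log\det\big(I+\Delta^{1/2}(K-KHK)\Delta^{1/2}\big)\\
&\geq\log\frac{\det(I+\Delta C)}{\det(I+\Delta K)}+\tr[(K-K')H].
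\end{align*}
Here we used $K-K'=K\Delta^{1/2}(I+\Delta^{1/2}K\Delta^{1/2})^{-1}\Delta^{1/2}K$. The ratio of determinants equals
\[
\frac{\det C\,\det K'}{\det C'\,\det K}=\frac{N+a^tCa}{N+a^tC'a},
\]
which proves (a) in this case.

In general, replace $C$ by $C_\epsilon=(1-\epsilon)C+\epsilon\Psi$, and likewise $C'$. The variable $U_{C_\epsilon}$ can be realized as a degraded version of $U_C$ that converges to it. Data processing and lower semicontinuity give $I(U_{C_\epsilon}^n;Y_N^n)\to I(U_C^n;Y_N^n)$. Since $I(X^n;Y_N^n|U_C^n)=I(X^n;Y_N^n)-I(U_C^n;Y_N^n)$, we may let $\epsilon\to0$.

(b) The matrix $E$ is a sum of terms $zz^t$ with $a^tz=0$. Since $K_*^{-1}=\Psi^{-1}+aa^t/N$, each such $z$ satisfies
\[
z^tH_Nz=z^t\Psi^{-1}(\Psi-\Theta_N)\Psi^{-1}z\geq0.
\]

(c) Let $v=\frac1n\Ex\|X^n-\Ex[X^n|U_C^n]\|^2$. The maximum entropy bound gives
\[
f_N(C)\leq\log\frac{N+v}{N+c}\leq\frac{v-c}{N+c}.
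\]

(d) Fix a value $u$ of $U_C^n$, and let $\psi(N)=(2\pi\mathrm e)^{-1}\exp[\frac2nh(Y_N^n|U_C^n=u)]$. Costa's theorem \cite{Costa} states that the entropy power $\psi(N)$ is concave in $N$. The entropy power inequality shows that $\psi(N)-N$ is nondecreasing. Hence $\psi(N)\geq\Ex\psi(N')+N-\Ex N'$, that is,
\[
\frac{\psi(N)}{N+c}\geq\Ex\left[\frac{N'+c}{N+c}\cdot\frac{\psi(N')}{N'+c}\right]+\frac{N-\Ex N'}{N+c}\cdot1.
\]
The right side is a convex combination, so the concavity of the logarithm gives
\[
(N+c)\log\frac{\psi(N)}{N+c}\geq\Ex\left[(N'+c)\log\frac{\psi(N')}{N'+c}\right].
\]
The average of $\log(\psi(N)/(N+c))$ over $u$ is $f_N(C)$, and (d) follows.\qed

\section{Proof of (\ref{eqn:psd})}
\label{app:psd}

Fix a realization and delete the steps with $\pi_i=0$. Write $z_i=(\Delta_i,\zeta_i)$. The numbers $\Delta_i=c_{i-1}-c_i$ form a probability distribution, and $\sum_i\zeta_i=0$. Since $C_Je_0=0$, it suffices to prove that for every unit vector $w$,
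\[
V\triangleq\sum_i\Delta_i\eta_i^2\leq1,\qquad\text{where }\eta_i=w^t\zeta_i/\Delta_i.
\]
Choose $x$ whose increments $\delta_i=x_{i+1}-x_i$ satisfy $\nu_i\delta_i=\eta_{i+1}-\eta_i$. We have $\sum_{j>i}\rho_j=\nu_i\sum_{j>i}\zeta_j$, so summation by parts gives
\[
\sum_ix_iw^t\rho_i=\sum_{i<J}(\eta_{i+1}-\eta_i)\sum_{j>i}\Delta_j\eta_j=V.
\]

The number $V$ is also the variance of $\eta_j=\eta_1+\sum_i\nu_i\delta_i\mathbf 1\{j>i\}$ when $j$ has the distribution $\Delta$. Regard this variance as a quadratic form in $\delta$. By (\ref{eqn:nu}), its $(i,k)$ entry for $i\leq k$ is
\[
\nu_i(1-c_i)\,\nu_kc_k=\Big(\sum_{j\leq i}\pi_j\Big)\Big(\sum_{j>k}q_j\Big).
\]
The form $\sum_{i<j}\pi_iq_j(x_i-x_j)^2$ has the same entries, so it equals $V$. Property (S3) now gives $V^2\leq V$.\qed

\section{Proof of Proposition \ref{prop:hybrid}}
\label{app:hybrid}

The distortion region is convex by time sharing, and it is closed under increasing any coordinate. An optimal scheme therefore minimizes $\sum_m\omega_mD_m$ for some nonzero $\omega\geq0$. Compare it with the schemes $X=z^tG$, $\|z\|=1$. This shows that $e_0$ is an eigenvector of $\sum_m\omega_mg_ms_ms_m^t$ for the largest eigenvalue, which is positive. Scale $\omega$ so that this eigenvalue is $1$. Then
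\[
\sum_m\omega_mg_mp_ms_m=e_0=\sum_ms_m.
\]
By linear independence, $\omega_mg_mp_m=1$ for every $m$. Thus all $p_m>0$, and (\ref{eqn:support}) holds for all codes.

We use the hybrid coding theorem \cite[Theorem 1 and its proof]{MLK} in the following form. Let $U$ be jointly distributed with $G$, let $X=x(U,G)$ meet the power constraint, and suppose that $I(U;G)<I(U;Y_k)$. Then the distortions of single-letter estimators based on $(U,Y_m)$ for $m\geq k$, and on $Y_m$ for $m<k$, are simultaneously achievable. Indeed, the chosen codeword is jointly typical with the source and each output, and every receiver at least as strong as receiver $k$ decodes it. The theorem extends to the Gaussian and binary variables below by the usual discretization \cite[Sections 3.4 and 3.8]{EGK}.

By continuity, we may assume that $\|u\|^2+\|v\|^2<g_kc^2$. Group the samples in pairs and write each pair as a complex variable, for example $G=G'+\ii G''$. Use the inner product $\langle A,B\rangle=\frac12\Ex\,\mathrm{Re}(A\bar B)$. Put $\gamma=c-e_0^tu$ and $h=\mathrm{Im}(X_0\overline{v^tG})$.

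For small $\epsilon>0$, let $\chi\in\{-1,1\}$ satisfy $\Ex[\chi|G]=\tanh(\epsilon h)$. Let $\xi$ be independent of $(G,\chi)$, with independent standard Gaussian real and imaginary parts. Define
\[
V=\xi+\epsilon u^tG,\qquad U=(V,\chi),\qquad X=\kappa X_0+\epsilon\gamma\xi+\ii\epsilon\chi\,b^tG,
\]
where $\kappa>0$ is chosen so that $\langle X,X\rangle=1$. Gaussian fourth moments give $\Ex h^2=2\|v\|^2$. They also give, for real vectors $y$ and $z$,
\begin{align}
\langle y^tG,\ii\chi z^tG\rangle=\epsilon\big[(e_0^ty)(v^tz)-(e_0^tz)(v^ty)\big]+O(\epsilon^3).
\label{eqn:fourth}
\end{align}
In particular, $\kappa=1+O(\epsilon^2)$.

The variables $V$ and $\chi$ are conditionally independent given $G$, and $\Ex\chi=0$. Hence
\[
I(U;G)\leq I(V;G)+I(\chi;G)=\epsilon^2(\|u\|^2+\|v\|^2)+o(\epsilon^2).
\]
The variable $V$ is Gaussian, and $\langle V,Y_m\rangle=\epsilon c+o(\epsilon)$. Estimating $V$ linearly from $Y_k$ gives
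\[
I(U;Y_k)\geq I(V;Y_k)\geq\epsilon^2g_kc^2+o(\epsilon^2).
\]
The hybrid coding condition therefore holds for small $\epsilon$.

Each receiver uses a linear estimator with real coefficients. Projection on $Y_m$ reduces the variance of $S_m$ by $g_m\langle S_m,X\rangle^2$. By the Cauchy--Schwarz inequality, the sum of these reductions with the weights $1/(g_mp_m)$ is at least
\[
\langle X_0,X\rangle^2=1-\epsilon^2(\gamma^2+\|b\|^2)+o(\epsilon^2).
\]

A receiver $m\geq k$ also uses the variables $V-g_m\langle V,Y_m\rangle Y_m$ and $\ii\chi Y_m$. Both are orthogonal to $Y_m$, and their Gram matrix tends to $\diag(1,1/g_m)$. By (\ref{eqn:fourth}), their inner products with $S_m$ are
\[
\epsilon(s_m^tu-g_mp_mc)+o(\epsilon)\qquad\text{and}\qquad-\epsilon s_m^t(b+v)+o(\epsilon).
\]
The additional weighted reduction is thus $\epsilon^2$ times the left side of (\ref{eqn:hybrid}), up to $o(\epsilon^2)$.

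The uncoded scheme has total weighted reduction $\sum_mp_m=1$, and by (\ref{eqn:support}) no scheme has more. Comparing the terms of order $\epsilon^2$ gives (\ref{eqn:hybrid}).\qed

\section{Proof of Lemma \ref{lemma:CEO}}
\label{app:CEO}

Relabel the sensors so that the given column is the last one and $u_1\geq\cdots\geq u_{L-1}$. Let $\Psi=RR^t$ be the lower triangular Cholesky factorization, and let $R_j$ be the $j$-th column of $R$. Put
\[
v_j=\mathrm{Var}(S|T_1,\ldots,T_j)=(1+\gamma_1+\cdots+\gamma_j)^{-1}.
\]
Computing covariances given $T_1,\ldots,T_{j-1}$, we find
\begin{align}
R_{jj}^2=d_j^2(v_{j-1}+1/\gamma_j),\qquad R_{\ell j}R_{jj}=d_\ell d_jv_{j-1}\quad(\ell>j).
\label{eqn:cholesky}
\end{align}
Define $\tau_j=R_{Lj}/(a^tR_j)>0$. Then
\[
\frac{d_L}{\tau_j}=\sum_{\ell\geq j}\gamma_\ell u_\ell+\frac{u_j}{v_{j-1}}=\sum_{\ell>j}\gamma_\ell u_\ell+\frac{u_j}{v_j}\quad(j<L),\qquad\frac{d_L}{\tau_L}=\gamma_Lu_L.
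\]
The ordering of the $u_j$ gives $\tau_1\leq\cdots\leq\tau_L$. With $\tau_0=0$, take
\[
\nu_j=\tau_j-\tau_{j-1},\qquad C_j=\sum_{i\geq j}R_iR_i^t=\mathrm{Cov}(T|T_1,\ldots,T_{j-1}).
\]
Then $\sum_j\nu_jC_ja=\sum_jR_{Lj}R_j$ is the last column of $\Psi$. Accordingly, put $\Lambda=\diag(\psi_{L\ell}/a_\ell)$.

Fix $k\geq1$ and $x\in\mathbb R^L$. Let $X_\ell$ be $x_\ell$ times the normalized Hermite polynomial of degree $k$ in $T_\ell$. Let $X_{\ell j}$ be its $j$-th martingale difference along $T_1,\ldots,T_L$, which vanishes for $j>\ell$. By (\ref{eqn:mehler}) and the Cauchy--Schwarz inequality,
\begin{align}
\sum_j\nu_jx^t[\Psi^{\circ k}-(\Psi-C_j)^{\circ k}]x=\sum_j\tau_j\Ex\Big(\sum_{\ell\geq j}X_{\ell j}\Big)^2\leq\sum_\ell\frac1{a_\ell}\sum_{j\leq\ell}\frac{R_{Lj}}{R_{\ell j}}\Ex X_{\ell j}^2.
\label{eqn:CS}
\end{align}

For $\ell=L$ the inner sum equals $x_L^2$. For $\ell<L$, (\ref{eqn:cholesky}) shows that the ratio $R_{Lj}/R_{\ell j}$ equals $d_L/d_\ell$ for $j<\ell$, and is smaller for $j=\ell$. Moreover,
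\[
\sum_{j\leq\ell}\Ex X_{\ell j}^2=x_\ell^2,\qquad\sum_{j<\ell}\Ex X_{\ell j}^2=x_\ell^2\Big(\sum_{j<\ell}R_{\ell j}^2\Big)^k.
\]
The inner sum is therefore largest for $k=1$, where it equals $x_\ell^2\sum_jR_{Lj}R_{\ell j}=x_\ell^2\psi_{L\ell}$. Thus (\ref{eqn:CS}) is at most $x^t\Lambda x$, which is condition 1.\qed

\end{appendices}

\end{document}
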